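\documentclass[journal,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Hh}{\hat{\mathbf{H}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}

\begin{document}
\title{A Short Proof That the Decentralized Network MISO Channel Attains the Centralized Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Network MISO channel in which $M$ transmitters serve $K$ users, each transmitter acting on its own noisy channel estimate. Bazco-Nogueras, de Kerret, Gesbert, and Gresset showed that the rate of centralized Zero-Forcing is attained at high SNR if the best-informed transmitter has at least $K-1$ antennas and all estimation errors decay as a power of the SNR. We give a short, self-contained proof of this theorem. All transmitters evaluate the centralized precoder at one representative of a quantization cell, chosen so that its rate is nearly the best in the cell. Hence the precoder is never compared at two different inputs, and no error propagation analysis is needed. Power outage cannot occur, and the rates are compared through one pointwise inequality between SINRs. The argument applies to every measurable linear precoder and bounds the rate gap by a negative power of the SNR.
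\end{abstract}

\section{Introduction}

\subsection{Cooperative Transmission with Distributed CSIT}
Transmitters (TXs) that share the user data can act as a single antenna array, provided that they also share their channel state information (CSIT). In the Distributed CSIT setting of~\cite{deKerret2012} they do not, and each TX computes its part of the precoder from a private estimate. Conventional Zero-Forcing (ZF) is then limited by the worst estimate. For two users, the centralized Degrees-of-Freedom (DoF) are recovered when the less informed TX sends a predictable signal and the other one cancels the interference~\cite{deKerret2012}. Quantizing the estimates in order to make the TXs predictable was studied in~\cite{deKerret2016}.

\subsection{Rate Gap at High SNR}
Two settings with equal DoF may still have very different rates. A vanishing rate gap between distributed and centralized ZF was proved in~\cite{Bazco2019} for two single-antenna TXs and two users. The $M\times K$ case is Theorem~1 of~\cite{Bazco2022}, and it is the subject of this paper.

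The proof in~\cite{Bazco2022} rests on the Consistent Decentralized ZF (CD-ZF) scheme. The less informed TXs precode from quantized estimates, while the best-informed TX guesses these estimates and corrects the centralized precoder of its own unquantized one. The analysis follows the quantization error through sums, products, and inverses, bounds the probability of power outage, and controls two ratios of received powers from both sides. It takes five lemmas, three propositions, and six appendices. We know of no substantially different proof.

\subsection{Main Contributions}
We reprove that theorem with two elementary lemmas and a direct comparison of signal-to-interference-plus-noise ratios (SINRs). Three changes make this possible.
\begin{itemize}
\item Every TX, including the best-informed one, evaluates the centralized precoder at the same representative of a cell, selected for its rate. This removes the error propagation analysis and all regularity assumptions on the precoder.
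\item The correction is applied only to well-conditioned estimates, for which it obeys a deterministic bound. This removes the outage analysis.
\item Each beam is tilted slightly towards its user, so that the correction cannot weaken the useful signal. The power ratios are then replaced by a termwise comparison of SINRs.
\end{itemize}
As a by-product, the result holds for all linear precoders and comes with an explicit speed of convergence.

The architecture of quantization, correction, and power back-off is due to~\cite{Bazco2019,Bazco2022}, as is the observation that events of probability $o(1/\log P)$ can be discarded. We also use two standard devices: a randomly shifted grid, as in dithered quantization~\cite{Gray1993}, and the column-by-column bound on the inverse of a Gaussian matrix (see, e.g.,~\cite{Sankar2006}). Both are proved below, and no result of the cited papers is assumed.

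\paragraph*{Notations}
$\norm{\cdot}$ is the Euclidean or Frobenius norm, and logarithms are in base~$2$. The rows of a $K\times N$ channel matrix $\m X$ are written $\m x_i$, and the columns of an $N\times K$ precoder $\m V$ are written $\m v_\ell$. A random matrix is \emph{standard} if its entries are i.i.d.\ $\CN(0,1)$. The constants in $\Oc(\cdot)$ depend only on $M$, $K$, and $N$.

\section{Problem Formulation}

\subsection{Transmission Model}
There are $K$ single-antenna receivers (RXs) and $M\ge2$ TXs; for $M=1$ there is nothing to prove. TX~$j$ has $N_j\ge1$ antennas, $N=\sum_jN_j$, and the antennas of TX~1 are listed first. The RXs observe $\sqrt P\,\m H\m W\m s+\m n$, where the channel $\m H\in\Cb^{K\times N}$ is standard, $\m s$ holds independent unit-power symbols known to all TXs, and $\m n$ is standard noise.

A precoder $\m W\in\Cb^{N\times K}$ is \emph{feasible} if each of its rows has norm at most~$1$. Everything below holds verbatim if the bound is imposed instead on the block of rows of each TX. In both cases feasibility implies $\norm{\m W}\le\sqrt N$.

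\subsection{Distributed CSIT}
TX~$j$ observes only
\begin{equation}
\Hh^{(j)}=\sqrt{1-z_j^2}\;\m H+z_j\boldsymbol\Delta^{(j)},\qquad z_j=P^{-\alpha^{(j)}/2},
\end{equation}
where $\boldsymbol\Delta^{(j)}$ is standard and independent of $\m H$, and $\alpha^{(1)}\ge\dots\ge\alpha^{(M)}$. Each $\Hh^{(j)}$ is therefore standard. In a \emph{distributed scheme}, the rows of $\m W$ that belong to TX~$j$ are a measurable function of $\Hh^{(j)}$, and $\m W$ is feasible for every realization. These functions may depend on $P$ and on the statistics of the model.

\subsection{Ideal Centralized Setting}
In the benchmark, all TXs know $\Hh^{(1)}$. A \emph{centralized scheme} is a measurable map $\Vc$ from $\Cb^{K\times N}$ to feasible precoders, possibly depending on $P$. A map defined only almost everywhere is set to zero on the exceptional set.

We call $\Vc$ a \emph{ZF scheme} if $\m X\Vc(\m X)$ is diagonal for all $\m X$. The benchmarks of~\cite{Bazco2022} are ZF schemes subject to further moment, density, and algebraic conditions, none of which is needed here.

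\subsection{Figure of Merit}
The instantaneous sum rate is
\begin{equation}
r(\m H,\m W)=\sum_{i=1}^K\log\bigg(1+\frac{P|\m h_i\m w_i|^2}{1+P\sum_{\ell\ne i}|\m h_i\m w_\ell|^2}\bigg).
\end{equation}
We compare $R^\star=\E[r(\m H,\Vc(\Hh^{(1)}))]$ with the expected sum rate $R=\E[r(\m H,\m W)]$ of a distributed scheme.

\section{Main Results}

\begin{theorem}\label{th:main}
Let $N_1\ge K-1$ and $\alpha^{(M)}>0$. For every centralized scheme $\Vc$ there is a distributed scheme such that, for all large $P$,
\begin{equation}\label{eq:main}
0\le R^\star-R\le\Oc\big(P^{-\alpha^{(M)}/18}\log P\big).
\end{equation}
In particular, $\lim_{P\to\infty}(R^\star-R)=0$. If $\Vc$ is a ZF scheme, the distributed scheme is of ZF type: each TX applies its own rows of a common ZF scheme to its own estimate.
\end{theorem}
\begin{proof}
The scheme is defined in Section~\ref{se:scheme} and analyzed in Section~\ref{se:proof}.
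\end{proof}

Theorem~1 of~\cite{Bazco2022} is the limit statement for the ZF benchmarks considered there. As in that paper, the proof constructs a scheme; ours is a variant of CD-ZF. The following consequence is immediate.

\begin{corollary}[Rate Offset]
If $R^\star=\mathrm{DoF}\log P-\mathcal R_\infty+o(1)$, then $R$ has the same expansion.
\end{corollary}

\begin{remark}
The strict inequality $\alpha^{(1)}>\alpha^{(2)}$ assumed in~\cite{Bazco2022} is not required, since the other estimates act only through their quantization cells. The theorem also covers hierarchical CSIT, where a TX can ignore its additional estimates.
\end{remark}

\subsection{Idea of the Achievability}
Nearby estimates almost always fall in the same cell, so the TXs can agree on a representative $\m Q$ and on the precoder $\Vc(\m Q)$. We are free to choose $\m Q$, and we take a point whose centralized rate is nearly the largest in the cell. It then suffices to make the actual channel perform as well as a channel whose estimate is $\m Q$. With $K-1$ antennas, TX~1 can reproduce the $K-1$ estimated interference coefficients of each beam exactly. It may have no antenna left for the useful coefficient, so we protect that one in advance with a small margin.

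\subsection{Proposed Transmission Scheme}\label{se:scheme}
All parameters are powers of
\[
t=P^{\alpha^{(M)}/18},\qquad\text{so that }z_j\le t^{-9}\text{ for all }j.
\]
We assume that $t\ge\max(8,N)$. Write $\m G=\Hh^{(1)}$, $z=z_1$, and $\rho=\sqrt{1-z^2}\ge1/2$, and let $\m D=z\m H-\rho\boldsymbol\Delta^{(1)}$. The pair $(\m G,\m D)$ is an orthogonal transform of $(\m H,\boldsymbol\Delta^{(1)})$. Hence $\m G$ and $\m D$ are independent and standard, and
\begin{equation}
\m H=\rho\m G+z\m D.
\end{equation}
The centralized rate can thus be written as
\begin{equation}\label{eq:phi}
R^\star=\E[\varphi(\m G)],\quad \varphi(\m X)=\E\big[r(\rho\m X+z\m D,\Vc(\m X))\big].
\end{equation}

\subsubsection{Quantizing the estimates}
Let $\Gc$ be the set of $\m X\in\Cb^{K\times N}$ such that $\norm{\m X}\le t$ and every square submatrix of $\m X$ has an inverse of norm at most $t$. Partition $\Cb^{K\times N}=\mathbb R^{2KN}$ by a grid of half-open cubes of diameter $t^{-7}$. A \emph{cell} is a nonempty intersection of $\Gc$ with a cube, so there are finitely many cells. Let $\Ac$ be the event that all $M$ estimates lie in one and the same cell.

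\begin{lemma}\label{lem:agree}
The grid can be placed so that $\Pr(\Ac^{\mathsf c})=\Oc(t^{-2})$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:agree}.
\end{proof}

Fix such a grid. Since $\varphi$ is bounded on $\Gc$, each cell $C$ contains a \emph{representative} $\m Q_C$ with
\begin{equation}\label{eq:rep}
\varphi(\m Q_C)\ge\varphi(\m X)-1/t\qquad\text{for all }\m X\in C.
\end{equation}
The grid and the representatives are deterministic and known to all TXs.

\subsubsection{Shaping the beams}
Let $\m X$ lie in a cell $C$, and put $\m Q=\m Q_C$ and $\m V=\Vc(\m Q)$. Note that $N\ge N_1+1\ge K$. Let $\m b_\ell\in\Cb^N$ be the $\ell$-th column of the inverse of the leftmost $K\times K$ block of $\m Q$, padded with zeros. Then $\m q_\ell\m b_\ell=1$, and $\m q_i\m b_\ell=0$ for $i\ne\ell$. Let $\theta_\ell=\m q_\ell\m v_\ell/|\m q_\ell\m v_\ell|$, with $\theta_\ell=1$ if $\m q_\ell\m v_\ell=0$. Define
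\begin{equation}\label{eq:beam}
\m u_\ell=\m v_\ell+t^{-4}\theta_\ell\norm{\m v_\ell}\,\m b_\ell,\qquad \m w_\ell=\m u_\ell+\m c_\ell,
\end{equation}
where $\m c_\ell$ is supported on the first $K-1$ coordinates and solves
\begin{equation}\label{eq:corr}
\m x_i\m c_\ell=(\m q_i-\m x_i)\m u_\ell\qquad\text{for all }i\ne\ell.
\end{equation}
The matrix of this system is a square submatrix of $\m X\in\Gc$, so the solution exists and is unique. (For $K=1$, take $\m c_1=\m 0$.)

\begin{lemma}\label{lem:beam}
For every $\ell$ and every $i\ne\ell$,
\begin{align}
\norm{\m w_\ell-\m v_\ell}&\le2t^{-3}\norm{\m v_\ell},\label{eq:close}\\
\m x_i\m w_\ell&=\m q_i\m v_\ell,\label{eq:off}\\
|\m x_\ell\m w_\ell|&\ge|\m q_\ell\m v_\ell|+\tfrac12t^{-4}\norm{\m v_\ell}.\label{eq:diag}
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:beam}.
\end{proof}

\subsubsection{Feasibility and consistency}
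Let $\mu=1-1/t$. Set $\Wc(\m X)=\mu[\m w_1\ \cdots\ \m w_K]$ for $\m X\in\Gc$, and $\Wc(\m X)=\m 0$ otherwise. \emph{TX~$j$ transmits with its own rows of $\Wc(\Hh^{(j)})$.} Call the resulting precoder $\m W$.

By~\eqref{eq:close}, the matrix $[\m w_1\ \cdots\ \m w_K]$ is within $2t^{-3}\sqrt N\le1/t$ of the feasible matrix $\m V$. Since $\mu(1+1/t)\le1$, every $\Wc(\m X)$ is feasible. The power constraints concern each TX separately, so $\m W$ is always feasible. By~\eqref{eq:off}, $\Wc$ is a ZF scheme whenever $\Vc$ is.

The vectors $\m u_\ell$ depend on $\m X$ only through its cell. The vectors $\m c_\ell$ involve only antennas of TX~1, because $N_1\ge K-1$. Consequently,
\begin{equation}\label{eq:cons}
\m W=\Wc(\m G)\qquad\text{on the event }\Ac.
\end{equation}

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}
We use one Gaussian estimate. If $\xi\sim\CN(a,\sigma^2)$, then for any mean $a$,
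\begin{equation}\label{eq:ball}
\Pr(|\xi|<\varepsilon\sigma)\le\varepsilon^2.
\end{equation}
Indeed, the density of $\xi$ is at most $1/(\pi\sigma^2)$, and for $\sigma=0$ the event is empty.

\subsection{Reformulating the Benchmark}
Let $\m Q$ be the representative of the cell of $\m G$, with $\m Q=\m G$ if $\m G\notin\Gc$. Define
\[
\m V=\Vc(\m Q),\qquad \m H'=\rho\m Q+z\m D,\qquad r'=r(\m H',\m V).
\]
The matrix $\m Q$ is a function of $\m G$, hence independent of $\m D$. By~\eqref{eq:phi} and~\eqref{eq:rep},
\begin{equation}\label{eq:bench}
\E[r']=\E[\varphi(\m Q)]\ge R^\star-1/t.
\end{equation}

\subsection{Discarding Rare Events}
Let $\Omega$ be the event that $\Ac$ holds, that $\norm{\m D}\le t$, and that
\begin{equation}\label{eq:floor}
|\m h'_i\m v_\ell|\ge z\norm{\m v_\ell}/t\qquad\text{for all }i\ne\ell.
\end{equation}
Given $\m G$, the variable $\m h'_i\m v_\ell$ is complex Gaussian with variance $z^2\norm{\m v_\ell}^2$. By~\eqref{eq:ball}, each inequality in~\eqref{eq:floor} fails with probability at most $t^{-2}$. Markov's inequality gives $\Pr(\norm{\m D}>t)\le KNt^{-2}$. With Lemma~\ref{lem:agree}, we obtain $\Pr(\Omega^{\mathsf c})=\Oc(t^{-2})$.

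Since $\norm{\m H'-\m H}\le1$ and $\norm{\m V}^2\le N$, we have
\[
0\le r'\le K\log\big(1+PN(\norm{\m H}+1)^2\big),
\]
so $\E[(r')^2]=\Oc(\log^2P)$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:rare}
\E[r'\,1_{\Omega^{\mathsf c}}]=\Oc(t^{-1}\log P).
\end{equation}

\subsection{Comparing Interference and Signal}
Assume that $\Omega$ holds. By~\eqref{eq:cons}, the columns of $\m W$ are $\mu\m w_\ell$, with $\m w_\ell$ as in Lemma~\ref{lem:beam} for $\m X=\m G$.

For $i\ne\ell$, \eqref{eq:off} gives $\m h_i\m w_\ell-\m h'_i\m v_\ell=z\m d_i(\m w_\ell-\m v_\ell)$. By~\eqref{eq:close}, this has modulus at most $2zt^{-2}\norm{\m v_\ell}$. Hence, by~\eqref{eq:floor},
\begin{equation}\label{eq:int}
|\m h_i\m w_\ell|\le(1+2/t)\,|\m h'_i\m v_\ell|.
\end{equation}
For the useful signal, \eqref{eq:diag} and $\norm{\m w_i}\le2\norm{\m v_i}$ give
\begin{align}
|\m h_i\m w_i|-|\m h'_i\m v_i|
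&\ge\rho\big(|\m g_i\m w_i|-|\m q_i\m v_i|\big)-3zt\norm{\m v_i}\notag\\
&\ge\big(\tfrac14t^{-4}-3t^{-8}\big)\norm{\m v_i}\ge0.\label{eq:sig}
\end{align}
By~\eqref{eq:int} and~\eqref{eq:sig}, the SINR of each RX under $(\m H,\m W)$ is at least $\lambda=\mu^2/(1+2/t)^2$ times its SINR under $(\m H',\m V)$. As $\lambda\le1$, we have $\log(1+\lambda x)\ge\log(1+x)+\log\lambda$ for $x\ge0$. Therefore, on $\Omega$,
\begin{equation}\label{eq:point}
r(\m H,\m W)\ge r'+K\log\lambda=r'-\Oc(1/t).
\end{equation}

\subsection{Combining the Bounds}
Rates are nonnegative, so~\eqref{eq:point}, \eqref{eq:rare}, and~\eqref{eq:bench} give
\[
R\ge\E[r'\,1_\Omega]-\Oc(1/t)\ge R^\star-\Oc(t^{-1}\log P),
\]
which is the upper bound in~\eqref{eq:main}.

If $R>R^\star$, multiply $\Wc$ by a constant $\beta\in[0,1]$. The expected rate is continuous in $\beta$ by dominated convergence, and it vanishes at $\beta=0$. Some $\beta$ therefore makes it equal to $R^\star$. This scaling preserves feasibility and the ZF property, and the proof is complete.\qed

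\section{Conclusions}
The centralized rate can be attained with distributed CSIT without analyzing how the centralized precoder reacts to errors in its input. It is enough to agree on a good representative of a cell and to solve one linear system per beam. The bound~\eqref{eq:main} is uniform in $\Vc$, so it also covers regularized ZF and linear precoders optimized for each SNR. We have not optimized the exponent $1/18$, and we make no claim about the performance of the scheme at moderate SNR.

\appendices

\section{Proof of Lemma~\ref{lem:agree}}\label{app:agree}
It suffices to show that each estimate lies in $\Gc$, and that all estimates lie in the same cube, except with probability $\Oc(t^{-2})$.

Let $\m A$ be a standard $n\times n$ matrix; it is almost surely invertible. Let $\m y$ be a unit vector, chosen as a function of the rows other than $\m a_k$, that is annihilated by those rows. The $k$-th column of $\m A^{-1}$ is $\m y/(\m a_k\m y)$, and $\m a_k\m y\sim\CN(0,1)$. By~\eqref{eq:ball}, this column has norm above $t/\sqrt n$ with probability at most $nt^{-2}$. Thus $\Pr(\norm{\m A^{-1}}>t)\le n^2t^{-2}$. Markov's inequality gives $\Pr(\norm{\Hh^{(j)}}>t)\le KNt^{-2}$. A union bound over the square submatrices now shows that $\Pr(\Hh^{(j)}\notin\Gc)=\Oc(t^{-2})$ for each $j$.

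The cubes have side $\delta=t^{-7}/\sqrt{2KN}$. Shift the grid by an independent vector that is uniform on one cube. A real coordinate in which two points differ by $d$ separates them with probability at most $|d|/\delta$. Summing over the $2KN$ coordinates, two matrices $\m X$ and $\m Y$ fall in different cubes with probability at most $2KNt^7\norm{\m X-\m Y}$. Since $1-\sqrt{1-z_j^2}\le z_j$,
\[
\E\norm{\Hh^{(j)}-\m H}\le2z_j\sqrt{KN},
\]
and hence $\E\norm{\Hh^{(j)}-\Hh^{(1)}}=\Oc(t^{-9})$. On average over the shift, the estimates thus fail to share a cube with probability $\Oc(t^{-2})$. Some fixed shift does at least as well as the average.\qed

\section{Proof of Lemma~\ref{lem:beam}}\label{app:beam}
Since $\m Q\in\Gc$, we have $\norm{\m b_\ell}\le t$. Thus $\norm{\m u_\ell-\m v_\ell}\le t^{-3}\norm{\m v_\ell}$ and $\norm{\m u_\ell}\le2\norm{\m v_\ell}$. As $\m X$ and $\m Q$ lie in the same cube,
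\[
\norm{(\m X-\m Q)\m u_\ell}\le2t^{-7}\norm{\m v_\ell}.
\]
The matrix of the system~\eqref{eq:corr} has an inverse of norm at most $t$, so $\norm{\m c_\ell}\le2t^{-6}\norm{\m v_\ell}$. This proves~\eqref{eq:close}.

For $i\ne\ell$, \eqref{eq:corr} and $\m q_i\m b_\ell=0$ give $\m x_i\m w_\ell=\m q_i\m u_\ell=\m q_i\m v_\ell$, which is~\eqref{eq:off}.

Finally, the choice of $\theta_\ell$ gives $|\m q_\ell\m u_\ell|=|\m q_\ell\m v_\ell|+t^{-4}\norm{\m v_\ell}$, while
\begin{align*}
|\m x_\ell\m w_\ell-\m q_\ell\m u_\ell|
&\le|(\m x_\ell-\m q_\ell)\m u_\ell|+\norm{\m x_\ell}\,\norm{\m c_\ell}\\
&\le(2t^{-7}+2t^{-5})\norm{\m v_\ell}\le\tfrac12t^{-4}\norm{\m v_\ell},
\end{align*}
because $t\ge8$. This proves~\eqref{eq:diag}.\qed

\end{document}
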